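\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Strict bounds for the Marden constant of Bloch functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Marden constant $\M$ is the supremum of the numbers $R$ such that every
nonconstant Bloch function is univalent on some hyperbolic disk of radius $R$.
Bonk's distortion theorem gives $\M\ge1.3169\ldots$, and the Ahlfors--Grunsky
function gives $\M\le1.4019\ldots$. We prove that both inequalities are strict.
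In particular, the Ahlfors--Grunsky function is not extremal, although its
critical set has the smallest covering radius possible for a periodic one. The
upper bound comes from earthquakes along lines through edge midpoints of a
regular hyperbolic triangulation. Such an earthquake changes circumradii to
second order and the Jensen sum of the vertices to first order. Performing
earthquakes at every scale and applying Landau's normalization, we obtain a
bounded function whose critical set has a smaller covering radius than that of
the Ahlfors--Grunsky function. The construction works for every regular
triangulation, and hence for critical points of every multiplicity.
\end{abstract}
\maketitle

\section{Introduction}
Give the unit disk $\D$ the hyperbolic metric $2|dz|/(1-|z|^2)$, with distance
$d$. For a holomorphic function $f$ on $\D$, let $s(f)$ be the supremum of the
radii of hyperbolic disks on which $f$ is univalent, and put
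$\|f\|=\sup(1-|z|^2)|f'(z)|$. The \emph{Marden constant} for Bloch functions is
\[
 \M=\inf\{s(f):0<\|f\|<\infty\}.
\]
It is the counterpart of Bloch's constant in which the disk is measured in the
domain. Minda~\cite{MindaMarden} introduced it in the early 1980s, and its
value is unknown. The best bounds of which we are aware are
\begin{equation}\label{eq:known}
 1.3169\ldots=2\artanh\frac1{\sqrt3}\le\M\le
 2\artanh\frac1{\sqrt{1+\sqrt3}}=1.4019\ldots.
\end{equation}
The lower bound follows from Bonk's distortion theorem~\cite{Bonk}; see Liu and
Minda~\cite{LiuMinda} for applications of such theorems to Marden constants.
The upper bound is $s(F)$ for the Ahlfors--Grunsky function $F$~\cite{AG}, which
maps an equilateral hyperbolic triangle with angles $\pi/6$ onto an equilateral
Euclidean triangle and is continued by reflection
(Appendix~\ref{app:AG}).

Whether $F$ is extremal for $\M$ is the analogue of the Ahlfors--Grunsky
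conjecture on Bloch's constant. Zhang~\cite{Zhang} recently disproved that
conjecture, but his theorem concerns Euclidean disks in the image and gives no
bound below $s(F)$ in the domain. We show that $F$ is not extremal for $\M$
either.

\begin{theorem}\label{thm:main}
The Marden constant satisfies
\[
 2\artanh\frac1{\sqrt3}<\M<2\artanh\frac1{\sqrt{1+\sqrt3}}.
\]
\end{theorem}

The left inequality is a short compactness argument based on Bonk's proof. The
right inequality is the main result. Neither proof gives a numerical gap, and
we do not determine $\M$.

A function cannot be univalent near a critical point, so the upper bound
reduces to a question about zeros of $f'$. Call a set \emph{$R$-dense} if it
meets every closed hyperbolic disk of radius $R$, and \emph{periodic} if it is
invariant under a cocompact Fuchsian group. Let $A^{-\alpha}$ be the space of
holomorphic functions $g$ on $\D$ for which $(1-|z|^2)^\alpha|g(z)|$ is bounded.
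For an integer $q\ge7$, let $\T_q$ be the triangulation of $\D$ by equilateral
triangles with angles $2\pi/q$. Denote the circumradius of its faces by $R_q$,
so that $\cosh R_q=\cot(\pi/q)/\sqrt3$, and put
\[
 \alpha_q=\frac6{q-6}.
\]
The critical points of $F$ are the vertices of $\T_{12}$. Moreover
$\alpha_{12}=1$, and $R_{12}$ is the upper bound in~\eqref{eq:known}.

\begin{theorem}\label{thm:zeros}
Let $q\ge7$.
\begin{enumerate}
\item[(a)] The vertices of $\T_q$ form the zero set of a function in
$A^{-\alpha_q}$. If a nonzero function in $A^{-\alpha_q}$ vanishes on a periodic
$R$-dense set, then $R\ge R_q$.
\item[(b)] There is $c>0$ such that, for every sufficiently small $\eps>0$, some
nonzero function in $A^{-(\alpha_q-c\eps)}$ has an $(R_q-\eps^2)$-dense zero set.
\end{enumerate}
\end{theorem}

Part~(a) is a consequence of Fejes T\'oth's triangle bound for
coverings~\cite{FejesToth}. It explains why $F$ is the natural candidate, and it
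shows that the zero sets in part~(b) cannot be periodic.

\begin{corollary}\label{cor:mult}
For every $m\ge1$ there is a nonconstant function $f$, holomorphic in $\D$ and
H\"older continuous on $\overline\D$, whose critical points all have
multiplicity at least $m$ and form an $R$-dense set with $R<R_{6m+6}$.
\end{corollary}

Thus the triangle functions are not optimal for unramified hyperbolic disks,
whatever the multiplicity, and they are beaten even by bounded functions. Radii
of unramified disks are the subject of Minda's domain Bloch
constants~\cite{MindaDomain}.

The reason for the difference between the two parts of
Theorem~\ref{thm:zeros} is that the triangle bound counts all vertices equally,
while Jensen's formula weights them by the Green function. That hyperbolic
densities depend on the method of averaging goes back to
B\"or\"oczky~\cite{Boroczky}. We cut $\T_q$ along a geodesic through edge
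midpoints and slide one side by $\eps$. This is a simple earthquake in the sense
of Thurston~\cite{Thurston}. By symmetry, circumradii change by $O(\eps^2)$. The
Jensen sum changes to first order, with a coefficient that depends on the
position of the origin, and unique continuation shows that this coefficient
does not vanish identically.

The idea of shearing one strip of triangles, at second-order cost and with a
nonzero first variation, is due to Zhang~\cite{Zhang}. He shears the flat image
surface and obtains a gain in the derivative at one point. Here the shear takes
place in the domain, and a gain at one point is of no use, since $s(f)$ is
unchanged when $f$ is multiplied by a constant. We therefore place earthquakes
at all scales, each in a favorable position relative to the origin. Their
effects add up to a first-order decrease of the growth exponent, and a small
part of this decrease pays for shrinking every triangle.

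Section~\ref{sec:landau} contains two normalization lemmas, and
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:regular} proves
Theorem~\ref{thm:zeros}(a). Sections~\ref{sec:quake} and~\ref{sec:upper} prove
Theorem~\ref{thm:zeros}(b), Corollary~\ref{cor:mult} and the upper bound. None
of the proofs uses a computer.

\section{Landau normalization}\label{sec:landau}

Both lemmas use Landau's device~\cite{Landau} of moving a point where the
weighted modulus is largest, or nearly so, to the origin.

\begin{lemma}\label{lem:minimizer}
There is a function $f$ with $\|f\|=f'(0)=1$, $f''(0)=0$ and $s(f)=\M$.
\end{lemma}
\begin{proof}
Take nonconstant Bloch functions $f_n$ with $s(f_n)\to\M$. Composing with
automorphisms of $\D$ and with affine maps, we may assume that $f_n(0)=0$,
$f_n'(0)=1$ and $\|f_n\|\le1+1/n$. A subsequence converges locally uniformly to
a function $f$ with $\|f\|=f'(0)=1$. Since $|f'(z)|\le1+O(|z|^2)$, we have
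$f''(0)=0$. If $f$ is univalent on a disk, then for large $n$ the function $f_n$
is univalent on any given smaller concentric disk. Hence $s(f)\le\M$.
\end{proof}

For a locally finite set $Z\subset\D\setminus\{0\}$, let $n_Z(r)$ be the number
of $v\in Z$ with $d(0,v)\le r$. With $t=\tanh(\rho/2)$, its \emph{Jensen sum} is
\begin{equation}\label{eq:J}
 J_Z(\rho)=\sum_{v\in Z,\ |v|<t}\log\frac t{|v|}
          =\int_0^\rho\frac{n_Z(r)}{\sinh r}\,dr.
\end{equation}
We shall use that
\begin{equation}\label{eq:rho}
 \rho-\log4\le-\log(1-t^2)\le\rho.
\end{equation}
The next lemma is a variant of the weak-limit arguments of Beurling and Seip,
see~\cite{Seip}. It requires information about Jensen sums at one center only.

\begin{lemma}\label{lem:criterion}
Let $\beta,R>0$. Suppose that there are locally finite $R$-dense sets
$Z_n\subset\D\setminus\{0\}$ and radii $\rho_n$ with
$\beta\rho_n-J_{Z_n}(\rho_n)\to\infty$. Then some nonzero function in
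$A^{-\beta}$ has an $R$-dense zero set.
\end{lemma}
\begin{proof}
Put $t_n=\tanh(\rho_n/2)$ and $J_n=J_{Z_n}(\rho_n)$. Let $B_n$ be the finite
Blaschke product for the disk $|z|<t_n$ whose zeros are the points of $Z_n$ in
that disk. Then $|B_n(0)|=e^{-J_n}$. Let $(1-|z|^2)^\beta|B_n(z)|$ attain its
maximum over $|z|\le t_n$ at $a_n$. As $|B_n|\le1$ there, we have
$(1-|a_n|^2)^\beta\ge e^{-J_n}$. By~\eqref{eq:rho},
$d(0,a_n)\le J_n/\beta+\log4$, and so $\rho_n-d(0,a_n)\to\infty$.

On the disk $d(0,z)<\rho_n-d(0,a_n)$, the function
\[
 g_n(z)=\frac1{B_n(a_n)\,(1+\bar a_nz)^{2\beta}}\,
        B_n\Bigl(\frac{z+a_n}{1+\bar a_nz}\Bigr)
\]
satisfies $g_n(0)=1$ and $(1-|z|^2)^\beta|g_n(z)|\le1$. A subsequence converges
locally uniformly in $\D$ to some $g\in A^{-\beta}$ with $g(0)=1$. Any fixed
closed disk of radius $R$ contains a zero of $g_n$ for all large $n$, and
therefore a zero of $g$.
\end{proof}

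\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the left inequality in Theorem~\ref{thm:main}]
Let $f$ be as in Lemma~\ref{lem:minimizer}. Put $a=1/\sqrt3$ and
$\mu(\zeta)=(a-\zeta)/(1-a\zeta)$. Following Bonk~\cite{Bonk}, consider
\[
 H(w)=\frac49\,\frac{f'(\mu(aw))}{(1-w/3)^2}.
\]
On $|w|=1$ we have $1-|\mu(aw)|^2=\frac49|1-w/3|^{-2}$, so $|H|\le1$ there.
Also $H(1)=H'(1)=1$, because $f'(0)=1$ and $f''(0)=0$. Hence
$H(w)=w+(1-w)^2k(w)$ with $k$ holomorphic near $\overline\D$, and
\[
 \bar wH(w)=1-|1-w|^2k(w)\qquad\text{for }|w|=1.
\]
It follows that $\Real k\ge0$ in $\D$. Note that $k(0)=\frac49f'(a)$.

Suppose that $\Real f'(a)=0$. Then $k$ is an imaginary constant, and $|H|\le1$
forces $k=0$. So $(f\circ\mu)'(\zeta)$ is a nonzero multiple of $\zeta$, and
$f\circ\mu$ is univalent in the half-disk $\Real\zeta>0$. That half-disk
contains arbitrarily large hyperbolic disks, contrary to $s(f)=\M<\infty$.

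Thus $\Real f'(a)>0$. The same argument applies to
$e^{-i\theta}f(e^{i\theta}z)$, so $\Real f'>0$ on the whole circle $|z|=a$, and
hence on a disk $|z|<a'$ with $a'>a$. By the Noshiro--Warschawski theorem, $f$
is univalent on this disk. Therefore $\M\ge2\artanh a'>2\artanh a$.
\end{proof}

\section{The regular triangulation}\label{sec:regular}

From now on $q$ is fixed, and constants may depend on $q$ but on nothing else.
Write $\alpha=\alpha_q$ and $\T=\T_q$, and place $\T$ so that $0$ is the center
of a face. Let $V$ be its vertex set and $\ell$ its side length. Let $\Gamma$ be
a torsion-free subgroup of finite index in the group of orientation-preserving
symmetries of $\T$.

We regard Laplacians as measures and write $dA$ for hyperbolic area, so that
$\Delta\log(1-|z|^2)=-dA$. For a locally finite set $Z$, let $\delta_Z$ be the
sum of unit masses at its points.

Each face has area $\pi(q-6)/q$, and the closed surface $\D/\Gamma$ has $q/3$
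faces per vertex. Its area per vertex is therefore $2\pi/\alpha$. Thus
$2\pi\delta_V-\alpha\,dA$ has total mass zero on $\D/\Gamma$, and there is a
$\Gamma$-invariant function $u$ with
\begin{equation}\label{eq:u}
 \Delta u=2\pi\delta_V-\alpha\,dA,\qquad \sup u<\infty.
\end{equation}

\subsection{Periodic zero sets}
\begin{proof}[Proof of Theorem~\ref{thm:zeros}(a)]
By~\eqref{eq:u}, $u-\alpha\log(1-|z|^2)=\log|g_0|$ for a holomorphic function
$g_0$ with zero set $V$, and $g_0\in A^{-\alpha}$.

Suppose that a nonzero $g\in A^{-\alpha}$ vanishes on a periodic $R$-dense set
$Z$, where $R<R_q$. We may take the group to be torsion-free. Let the quotient
surface have area $S$ and contain $n$ points of $Z$. Subdividing the Delaunay
cells of $Z$ by diagonals, we obtain $2n+S/\pi$ triangles on this surface, by
Euler's formula and Gauss--Bonnet. Each is inscribed in a circle of radius at
most $R$. Among triangles inscribed in a given circle the equilateral one has
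the largest area, so each has area less than $\pi(q-6)/q$. Summing gives
$\alpha':=2\pi n/S>\alpha$.

Let $u'$ be an invariant solution of $\Delta u'=2\pi\delta_Z-\alpha'dA$. Then
$\log|g|+\alpha'\log(1-|z|^2)-u'$ is subharmonic. Outside small disjoint disks
of a fixed radius around the points of $Z$, it is at most
$C+(\alpha'-\alpha)\log(1-|z|^2)$. By the maximum principle the same holds inside
these disks, with a larger $C$. It therefore tends to $-\infty$ at $\partial\D$,
which is impossible since $g\not\equiv0$.
\end{proof}

\subsection{Shrinking all triangles at once}
Near $(\ell,\ell,\ell)$, the circumradius of a triangle is a smooth symmetric
function of the side lengths. Its partial derivatives at this point are equal,
and they are positive because the circumradius of an equilateral triangle has
positive derivative with respect to its side. Fix $0<\delta<\min(1,\ell/4)$ such
that these derivatives have a positive lower bound when all sides are within
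$3\delta$ of $\ell$. Put $r_0=\min(R_q,2)$.

\begin{lemma}\label{lem:shrink}
There are $c_1,C_1,\eta_0>0$ with the following property. Let $Y$ be the vertex
set of a locally finite geodesic triangulation of $\D$ with side lengths within
$\delta$ of $\ell$ and circumradii at most $R$, and suppose that
$d(0,Y)\ge r_0$. For $0<\eta\le\eta_0$, let $Z$ be obtained by moving every
point of $Y$ a distance $\eta$ towards $0$. Then $Z$ is $(R-c_1\eta)$-dense, and
\[
 J_Z(\rho-\eta)\le(1+C_1\eta)J_Y(\rho)\qquad\text{for }\rho>r_0.
\]
\end{lemma}
\begin{proof}
Take $\eta_0=\min(\delta,r_0/2)$. If two points have polar coordinates
$(r,\theta)$ and $(r',\theta')$, their distance $D$ satisfies
\[
 \cosh D=\cosh(r-r')+\sinh r\sinh r'\,\bigl(1-\cos(\theta-\theta')\bigr).
\]
The motion fixes the first term and multiplies the second by at most
$e^{-2\eta}$. So no side becomes longer, and no side shortens by more than
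$2\eta$. The radial coordinates of the three vertices of a face lie in an
interval of length $\ell+\delta$, so two of them differ by at most
$(\ell+\delta)/2$. For that side the second term is at least
$\cosh(\ell-\delta)-\cosh((\ell+\delta)/2)>0$, and the side shortens by at least
a fixed multiple of $\eta$. Hence every circumradius decreases by at least
$c_1\eta$.

The new triangles cover $\D$. Indeed, barycentric coordinates in the hyperboloid
model give a continuous map that takes each old face onto the new one. It moves
points a bounded distance, so it has degree one and is onto.

Now let $z$ lie in a triangle with circumcenter $o\ne z$. By convexity, some
vertex $v$ lies on or beyond the geodesic through $z$ perpendicular to $[o,z]$.
Then $d(z,v)\le d(o,v)$. So every point of a triangle is within its circumradius
of a vertex, and $Z$ is $(R-c_1\eta)$-dense.

Finally $n_Z(r)=n_Y(r+\eta)$, and \eqref{eq:J} gives
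\[
 J_Z(\rho-\eta)=\int_{r_0}^\rho\frac{n_Y(r)}{\sinh(r-\eta)}\,dr
 \le\frac{\sinh r_0}{\sinh(r_0-\eta)}\,J_Y(\rho).\qedhere
\]
\end{proof}

\section{A single earthquake}\label{sec:quake}

Let $\gamma$ be the geodesic through the midpoints of two sides of a face. The
half-turns about these midpoints preserve both $\T$ and $\gamma$, and the images
of the segment between the midpoints under the group they generate fill
$\gamma$. Consequently $\gamma$ has positive distance from $V$, it passes through
two edge midpoints of every face that it meets, and $\Gamma$ contains a
nontrivial translation along $\gamma$. The faces meeting $\gamma$ form a periodic
strip between two polygonal lines.

Let $H^-$ and $H^+$ be the open half-planes bounded by $\gamma$, and choose a
direction on $\gamma$. For real $\eps$, let $E_\eps$ be the identity on
$H^-\cup\gamma$ and the translation by $\eps$ along $\gamma$ on $H^+$. Replace
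each face of $\T$ by the triangle spanned by the images of its vertices. For
small $|\eps|$ this gives a triangulation $\T^\eps$: the faces that miss $\gamma$
move rigidly, and the others remain nondegenerate and fill the strip between the
fixed polygonal line and the translated one. The union of the faces meeting
$H^+\cup\gamma$ is unchanged.

\subsection{The change in the circumradii}
\begin{lemma}\label{lem:second}
There is $C_2>0$ such that, for small $|\eps|$, every face of $\T^\eps$ has side
lengths within $\delta$ of $\ell$ and circumradius at most $R_q+C_2\eps^2$.
\end{lemma}
\begin{proof}
A face meeting $\gamma$ has one vertex $v$ on one side of $\gamma$ and two on the
other. Up to congruence, the deformation translates $v$ by $\pm\eps$ along
$\gamma$ and fixes the other two vertices. The reflection in the altitude from
$v$ preserves the face and reverses $\gamma$. The circumradius is therefore an
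even smooth function of $\eps$, the same for all such faces.
\end{proof}

\subsection{The change in the potential}
The function $u\circ E_\eps^{-1}$ has its poles at the new vertices, but it is
discontinuous across $\gamma$. We repair it by a correction that decays away
from $\gamma$.

\begin{lemma}\label{lem:first}
For a suitable direction on $\gamma$, there are $c_2,C_3>0$ and an open
half-plane $W\subset H^-$ such that, for every small $\eps>0$, some function
$\varphi_\eps$ on $\D$ satisfies
\begin{align}
 \Delta\bigl(u\circ E_\eps^{-1}+\varphi_\eps\bigr)
   &=2\pi\delta_{E_\eps(V)}-\alpha\,dA,\label{eq:pde}\\
 |\varphi_\eps(z)|&\le\frac{C_3\eps}{\cosh d(z,\gamma)}
   &&\text{for }z\in\D,\label{eq:small}\\
 \varphi_\eps(z)&\ge\frac{c_2\eps}{\cosh d(z,\gamma)}
   &&\text{for }z\in W.\label{eq:gain}
\end{align}
\end{lemma}
\begin{proof}
We allow $\eps$ to have either sign. Use the strip model $w=x+iy$, $|y|<\pi/2$,
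with metric $|dw|/\cos y$, in which $\gamma$ is the real axis and $H^+=\{y>0\}$.
Then $1/\cosh d(w,\gamma)=\cos y$ and $\Delta\log\cos y=-dA$. The function $u$ is
periodic in $x$, and there is $y_0>0$ such that the band $|y|<y_0$ contains no
vertex. On this band $u-\alpha\log\cos y$ is harmonic. Splitting its Laurent
expansion gives
\begin{equation}\label{eq:split}
 u=\alpha\log\cos y+A+By+h_+(w)+h_-(w),\qquad|y|<y_0,
\end{equation}
where $A,B$ are constants, $h_\pm$ are periodic, $h_+$ is harmonic for $y>-y_0$,
and $h_-$ is harmonic for $y<y_0$.

Let $k_\eps$ be the bounded periodic harmonic function in the strip with boundary
values $h_-(w-\eps)-h_-(w)$ on $y=-\pi/2$ and $h_+(w)-h_+(w-\eps)$ on $y=\pi/2$.
Define
\[
 \varphi_\eps(w)=
 \begin{cases}
  h_-(w-\eps)-h_-(w)-k_\eps(w),&y\le0,\\
  h_+(w)-h_+(w-\eps)-k_\eps(w),&y>0.
 \end{cases}
\]
It is harmonic off $\gamma$. By~\eqref{eq:split}, on both halves of the band we
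have
\[
 u\circ E_\eps^{-1}+\varphi_\eps
 =\alpha\log\cos y+A+By+h_+(w)+h_-(w-\eps)-k_\eps(w).
\]
This proves~\eqref{eq:pde}.

On each closed half of the strip, the formula for $\varphi_\eps$ is smooth in
$(\eps,w)$ and periodic in $x$. It vanishes for $\eps=0$ and for $|y|=\pi/2$.
Hence
\[
 \varphi_\eps(w)=\eps\,\psi(\eps,w)\cos y,
\]
with $\psi$ smooth and periodic on each closed half. This
proves~\eqref{eq:small}.

We claim that $\psi(0,\cdot)$ does not vanish identically on $y=-\pi/2$. Put
$\dot k=\partial_\eps k_\eps|_{\eps=0}$, which is harmonic in the whole strip.
On the lower half,
\[
 \psi(0,w)\cos y=-\partial_xh_--\dot k.
\]
The right side is harmonic for $-\pi/2<y<y_0$. If the claim were false, it would
vanish together with its normal derivative on $y=-\pi/2$, and hence identically,
by reflection. By~\eqref{eq:split}, the function
\[
 \partial_xu-\partial_xh_++\dot k
\]
would then vanish on the band. It is harmonic on the connected set
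$\{-y_0<y<\pi/2\}\setminus V$, so it would vanish there too. But near a vertex in
$H^+$ the last two terms are bounded and $\partial_xu$ is not. This proves the
claim.

So there are a sign $\sigma$, a number $c_2>0$ and a point of the line $y=-\pi/2$
near which $\sigma\psi(\eps,w)\ge c_2$ for all small $|\eps|$. This neighborhood
contains a hyperbolic half-plane $W$. Reversing the direction of $\gamma$ if
$\sigma=-1$, we obtain~\eqref{eq:gain}.
\end{proof}

\section{An improved upper bound}\label{sec:upper}

In this section, isometries preserve orientation. For an arc $I\subset\partial\D$
of length $|I|\le1$, let $H(I)$ be the open half-plane whose ideal boundary is
$I$. It does not contain $0$, and
\begin{equation}\label{eq:arc}
 \frac1{\cosh d(0,H(I))}=\sin\frac{|I|}2\ge\frac{|I|}\pi.
\end{equation}

\subsection{Choosing the lines}
We need a copy of $\gamma$ over each arc, of size comparable to the arc, for
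which the origin lies in the favorable half-plane.

\begin{lemma}\label{lem:choose}
There is $c_3>0$ such that, for every isometry $\iota$ and every arc $I$ with
$|I|\le1$, some $\kappa\in\iota\Gamma$ has the following properties.
\begin{enumerate}
\item[(i)] $\kappa(H^+)$ lies in $H(I)$, at distance greater than $\ell+1$ from
$\partial H(I)$.
\item[(ii)] $0\in\kappa(W)$.
\item[(iii)] $1/\cosh d(0,\kappa\gamma)\ge c_3|I|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=\D\setminus W$, a closed half-plane containing $H^+$. Let $H$ be any open
half-plane. Since $\Gamma$ is cocompact, the pairs of fixed points of its
hyperbolic elements are dense in $\partial\D\times\partial\D$. Choose an element
whose repelling point is in the open ideal arc of $W$ and whose attracting point
is in that of $H$. Its powers shrink $K$ to the attracting point. So some
$h\in\Gamma$ satisfies
\begin{equation}\label{eq:deep}
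 h(K)\subset H,\qquad d(h(K),\partial H)>\ell+1.
\end{equation}
The same $h$ works for all half-planes close to $H$.

Fix a compact set $Q$ with $\Gamma Q=\D$. The half-planes whose boundaries meet
$Q$ form a compact family, so finitely many elements $h_1,\dots,h_p$ suffice
in~\eqref{eq:deep} for all of them. Let $C$ be the maximum of $d(z,h_i\gamma)$
over $z\in Q$ and $1\le i\le p$.

Given $\iota$ and $I$, let $b$ be the point of $\partial H(I)$ nearest to $0$,
and choose $h_0\in\Gamma$ with $(\iota h_0)^{-1}(b)\in Q$. Take $h_i$
satisfying~\eqref{eq:deep} for $H=(\iota h_0)^{-1}H(I)$, and put
$\kappa=\iota h_0h_i$. Then (i) holds. Since $\kappa(K)\subset H(I)$ and
$0\notin H(I)$, so does (ii). Finally $d(0,\kappa\gamma)\le d(0,b)+C$, and
\eqref{eq:arc} gives (iii) with $c_3=e^{-C}/\pi$.
\end{proof}

\subsection{Earthquakes at every scale}
Fix a small $\eps>0$. We perform finitely many earthquakes in succession. At
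each stage we have disjoint geodesics $\gamma_i=\kappa_i\gamma$, called
\emph{faults}, together with functions
$\varphi_i=\varphi_\eps\circ\kappa_i^{-1}$, a triangulation $\T'$ with vertex set
$Y$, and a function $U$. They satisfy three conditions.
\begin{enumerate}
\item[(S1)] Every face of $\T'$ is congruent to a face of $\T^\eps$.
\item[(S2)] For each component $P$ of $\D\setminus\bigcup\gamma_i$ there is an
isometry $\iota$ such that $U=u\circ\iota^{-1}$ on $P$, and every face of $\T'$
contained in $P$ is a face of $\iota\T$.
\item[(S3)] $\Delta\bigl(U+\sum\varphi_i\bigr)=2\pi\delta_Y-\alpha\,dA$.
\end{enumerate}
At the start there are no faults, $\T'=\T$ and $U=u$.

Let $I$ be an arc with $|I|\le1$ whose interior contains no endpoint of a fault.
The complement of $H(I)$ is convex, so $H(I)$ meets no fault and lies in one
component $P$. Apply Lemma~\ref{lem:choose} to $I$ and the isometry $\iota$ of
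$P$. The resulting $\kappa$ satisfies $\kappa\T=\iota\T$ and
$u\circ\kappa^{-1}=u\circ\iota^{-1}$. Faces of $\T'$ have diameter less than
$\ell+1$, so by (i) those meeting $\kappa(H^+\cup\gamma)$ lie in $P$. They are
therefore exactly the faces of $\kappa\T$ that meet this set. Replace them by the
corresponding faces of $\kappa\T^\eps$, replace $U$ on $\kappa(H^+)$ by
$u\circ E_\eps^{-1}\circ\kappa^{-1}$, and add the fault $\kappa\gamma$.

Conditions (S1) and (S2) persist, since the new component $\kappa(H^+)$ has been
moved by one isometry. The function in (S3) changes by
\[
 \bigl(u\circ E_\eps^{-1}+\varphi_\eps-u\bigr)\circ\kappa^{-1},
\]
so (S3) persists by \eqref{eq:u} and~\eqref{eq:pde}. By (ii), (iii)
and~\eqref{eq:gain}, the new correction satisfies
\begin{equation}\label{eq:each}
 \varphi_i(0)\ge c_2c_3\eps|I|.
\end{equation}

For $k=2,3,\dots,n$ in turn, divide $\partial\D$ into $5^k$ equal arcs. Perform
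this step on every arc whose interior contains no endpoint of a fault from an
earlier generation. Steps of the same generation do not interfere, since the
endpoints of each new fault lie in its own arc. Fewer than $5^k/4$ faults precede
generation $k$, so at least half of its arcs are used. Let $Y_n$ be the final
vertex set. There are fewer than $2\cdot5^n$ faults in all, and \eqref{eq:each}
gives
\begin{equation}\label{eq:total}
 \sum_i\varphi_i(0)\ge\pi c_2c_3\eps(n-1).
\end{equation}
Vertices move, and $U$ changes, only inside half-planes $H(I)$ with
$|I|\le2\pi/25$. By~\eqref{eq:arc} these have distance greater than $2$ from the
origin. Thus $d(0,Y_n)\ge r_0$ and $U(0)=u(0)$.

\subsection{The Jensen sum}
Define $t_n=\tanh(\rho_n/2)$ by $1-t_n^2=25^{-n}$.

\begin{lemma}\label{lem:jensen}
There are $c_4,C_4>0$, independent of $n$ and of the small number $\eps$, such
that
\[
 J_{Y_n}(\rho_n)\le(\alpha-c_4\eps)\rho_n+C_4.
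\]
\end{lemma}
\begin{proof}
If $\gamma_i$ has endpoints $a$ and $b$, then
\[
 \frac1{\cosh d(z,\gamma_i)}=\frac{|a-b|\,(1-|z|^2)}{2|z-a||z-b|}
 \le\frac{1-|z|^2}2\Bigl(\frac1{|z-a|}+\frac1{|z-b|}\Bigr).
\]
The mean of $|z-a|^{-2}$ over $|z|=t$ is $(1-t^2)^{-1}$. By Cauchy--Schwarz
and~\eqref{eq:small}, the mean of $|\varphi_i|$ over $|z|=t_n$ is therefore at
most $C_3\eps5^{-n}$. Since $U\le\sup u$ by (S2), the mean of $U+\sum\varphi_i$
over this circle is at most $\sup u+2C_3\eps$.

By (S3), the function $U+\sum\varphi_i-\alpha\log(1-|z|^2)$ has Laplacian
$2\pi\delta_{Y_n}$. Jensen's formula, \eqref{eq:rho} and~\eqref{eq:total} give
\[
 J_{Y_n}(\rho_n)\le\alpha\rho_n+\sup u+2C_3\eps-u(0)-\pi c_2c_3\eps(n-1).
\]
As $\rho_n\le n\log25+\log4$, the lemma follows with $c_4=\pi c_2c_3/\log25$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:zeros}(b)]
By (S1) and Lemma~\ref{lem:second}, Lemma~\ref{lem:shrink} applies to $Y_n$ with
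$R=R_q+C_2\eps^2$. Take $\eta=(C_2+1)\eps^2/c_1$. The resulting sets $Z_n$ are
$(R_q-\eps^2)$-dense. Since $\eta=O(\eps^2)$, for all small $\eps$ we have
\[
 (1+C_1\eta)(\alpha-c_4\eps)\le\alpha-\tfrac12c_4\eps
 \qquad\text{and}\qquad C_1\eta\le1.
\]
Lemmas~\ref{lem:shrink} and~\ref{lem:jensen} then give, for all $n\ge2$,
\[
 J_{Z_n}(\rho_n-\eta)\le\bigl(\alpha-\tfrac12c_4\eps\bigr)\rho_n+2C_4.
\]
With $\beta=\alpha-c_4\eps/4$, it follows that
$\beta(\rho_n-\eta)-J_{Z_n}(\rho_n-\eta)\to\infty$. Lemma~\ref{lem:criterion}
supplies the required function in $A^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult} and of the right inequality in
Theorem~\ref{thm:main}]
Take $q=6m+6$, so that $\alpha_q=1/m$. Theorem~\ref{thm:zeros}(b) gives a nonzero
$g\in A^{-\beta}$ with $m\beta<1$ whose zero set is $R$-dense for some $R<R_q$.
Let $f'=g^m$. Then $|f'(z)|\le C(1-|z|^2)^{-m\beta}$, so $f$ is H\"older
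continuous on $\overline\D$ by the theorem of Hardy and Littlewood. This proves
the corollary.

For $m=1$, the function $f$ is a nonconstant Bloch function, and every open disk
of radius greater than $R$ contains a critical point. Hence
$\M\le s(f)\le R<R_{12}$.
\end{proof}

\section{Further directions}

A numerical form of the upper bound would require explicit values of $c_2$ and
$c_3$. The first is determined by the Fourier coefficients
in~\eqref{eq:split}, and the second by a finite list of elements of $\Gamma$. We
have not computed them.

Let $\M_0$ be the infimum of the $R$ for which a nonconstant Bloch function has
an $R$-dense critical set. We have proved that $\M\le\M_0<R_{12}$. We do not know
whether $\M=\M_0$, that is, whether critical points are the only obstruction
that matters for the Marden constant.

For $m\ge2$, Corollary~\ref{cor:mult} concerns unramified disks only. Near a
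multiple critical point, univalence fails on disks that do not reach that point,
and our construction does not control this effect. It therefore does not decide
whether triangle functions are extremal for the Marden constants of the classes
with higher branching, or of the locally univalent class.

\appendix
\section{The Ahlfors--Grunsky function}\label{app:AG}

We check that $s(F)=R_{12}$, so that Theorem~\ref{thm:main} does show that $F$
is not extremal. Write $R=R_{12}$. The critical set of $F$ is $R$-dense, so
$s(F)\le R$. It remains to prove univalence on the circumdisk of a face.

Let $T_0$ be the face centered at $0$, with a vertex $v>0$, and normalize $F$ by
$F(0)=0$ and $F(v)=1$. Then $F$ commutes with the reflections in the lines
$\arg z\in\frac\pi3\mathbb Z$. So it suffices to show that $F$ maps
\[
 S=\{z:|z|<v,\ 0\le\arg z\le\pi/3\}
\]
injectively into the sector $0\le\arg w\le\pi/3$.

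For $z\in S$ with $r=d(0,z)$, the law of cosines and convexity in $r$ give
\[
 \cosh d(z,v)\le\cosh r\cosh R-\tfrac12\sinh r\sinh R
 \le\max\bigl(\cosh R,\tfrac12(\cosh^2R+1)\bigr)<3,
\]
since $\cosh R=1+2/\sqrt3$. The hyperbolic cosine of the altitude of a face is
$\cos(\pi/6)/\sin(\pi/12)>3$. Hence $S$ lies in the union of the twelve faces at
$v$.

Number these faces $T_0,T_1,\dots$, turning through the upper half-plane. The
set $S$ lies in the right angle at $v$ between the bisectors of $T_0$ and $T_3$.
Thus it is contained in the union of $T_1$, $T_2$ and the adjacent halves of
$T_0$ and $T_3$. By reflection, $F$ maps this union injectively onto the upper
half of the regular hexagon with center $1$ and vertices
$1+\sqrt3\,e^{i(2j+1)\pi/6}$. The ray $\arg z=\pi/3$ runs along altitudes of
$T_0$ and $T_1$, and $F$ maps these altitudes into the line through $0$ and
$e^{i\pi/3}$. The images of $T_2$ and $T_3$ lie on the same side of this line as
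$1$, and so do the images of the halves of $T_0$ and $T_1$ cut off by these
altitudes and containing $v$. Therefore $F(S)$ lies in the required sector. \qed

\end{document}
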